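# The sharp closing lemma in negative curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** For an isometry of a proper CAT(−1) space that almost translates a geodesic segment, we find the exact threshold for the existence of an axis, the exact bound on the distance to the axis, and the exact range of the translation length. This gives the optimal constants in the Anosov closing lemma. For example, on a complete manifold with $K\le-1$, an orbit segment of length $T>2$ that returns within $\delta\le 1/2$ is $2\delta$-shadowed by a periodic orbit whose period differs from $T$ by at most $\delta$. Neither constant can be lowered. We also prove that the length difference of partner orbits is quadratic in the crossing angle, in every dimension and for every pinching, and we compute its leading coefficient.

## 1. Introduction

Let $M$ be a complete Riemannian manifold of negative sectional curvature $K$, with geodesic flow $\phi^t$ on $SM$. All geodesics have unit speed. Put
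$$d_1(v,w)=\min\ \max_{|t|\le1}d(\tilde c_v(t),\tilde c_w(t)),$$
where the minimum is over lifts of the geodesics $c_v,c_w$ to the universal cover.

Egidi and Knieper [EK] define $d_1$ by distances in $M$. The two definitions agree below the injectivity radius, and their proof uses the lifted one. Remark 7 shows that this convention is needed if the constants are to depend only on curvature.

### Previous results

The closing lemma is due to Anosov [An]. The best explicit version in variable curvature that I know is the following.

**Theorem** ([EK, §3]). *Let $M$ be closed with $-\kappa_2^2\le K\le-\kappa_1^2<0$, and put*
$$C=\frac2{\kappa_1}\Big(\frac{2\kappa_2}{\kappa_1}+3\Big)\max\{2\pi,\kappa_1\}.$$
*There are $\delta_0<1/2$ and $t_0>1$, depending on $\kappa_1,\kappa_2$, with the following property. If $T\ge t_0$ and $d_1(w,\phi^Tw)\le\delta\le\delta_0$, then there is $u=\phi^{T'}u$ with $|T-T'|\le2C\delta$ and $d_1(\phi^sw,\phi^su)\le(5C+1)\delta$ for $0\le s\le T$.*

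For $\kappa_1=1$ these two constants exceed $125$ and $315$, and they grow linearly with $\kappa_2$.

For partner orbits with crossing angle $\varepsilon$, the same paper bounds the length difference by $O(\varepsilon)$. On surfaces it obtains $O(\varepsilon^{\min\{2,4\kappa_1/\kappa_2\}})$ and a quadratic lower bound, with constants depending on the injectivity radius.

On hyperbolic surfaces, Huynh and Kunze [HK] and Huynh [Hu] obtained explicit closing and partner estimates algebraically. Margulis, Mohammadi and Oh [MMO, Lemma 3.1] have an effective closing lemma in rank one locally symmetric spaces, with unspecified constants. Schroeder and Weil [SW, Proposition 3.16] have a metric closing lemma for sufficiently long overlaps that holds in proper CAT(−1) spaces. Closing without a lower curvature bound is therefore not new in itself. The contribution here is to find the optimal bounds.

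### The main theorem

Let $X$ be a proper CAT(−1) space and let $h,T,\delta>0$. Put
$$A=\frac T2-h,\qquad B=\frac T2+h,\qquad q=\frac{\cosh A}{\cosh B}=\frac{1-\tanh h\tanh(T/2)}{1+\tanh h\tanh(T/2)},\qquad \mu=qe^\delta .$$
Let $c:[-B,B]\to X$ be a geodesic and $\gamma$ an isometry such that
$$d(\gamma c(-B),c(A))\le\delta,\qquad d(\gamma c(-A),c(B))\le\delta. \tag{1.1}$$
By convexity, this says that $\gamma$ carries the initial piece of $c$ of length $2h$ to within $\delta$ of the final piece.

The condition $\mu<1$ is equivalent to
$$\tanh(\delta/2)<\tanh h\,\tanh(T/2).$$
When it holds, put
$$W=\sqrt{(\cosh B-e^{\delta}\cosh A)(\cosh B-e^{-\delta}\cosh A)},\qquad R=\frac{\sinh\delta}{W}.$$
Note that
$$R\cosh B\le\frac{\sinh\delta}{1-\mu}. \tag{1.2}$$

**Theorem 1.** *Assume (1.1) and $\mu<1$.*

**(a)** *The isometry $\gamma$ is hyperbolic, and its axis satisfies $\sinh d(c(t),\mathrm{Ax}\,\gamma)\le R\cosh t$ for $|t|\le B$.*

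*For the remaining parts assume also $T>2h$.*

**(b)** *The translation length $\ell$ of $\gamma$ satisfies $\ell_0\le\ell\le T+\delta$, where*
$$\ell_0=\begin{cases}T-\delta&\text{if }\tanh(\delta/2)\le\tanh^2h\,\tanh(T/2),\\ 2\operatorname{arsinh}(W/\sinh 2h)&\text{otherwise.}\end{cases}$$

**(c)** *The axis has a parametrization $\sigma$, with $\gamma\sigma(t)=\sigma(t+\ell)$, such that*
$$d(c(t),\sigma(t))\le\max\Big\{2,\frac1{1-\mu}\Big\}\delta\quad(|t|\le B),\qquad d(c(t),\sigma(t))\le R\cosh t\quad(|t|\le A).$$

**(d)** *If $X$ is a Hadamard manifold with $-\beta^2\le K\le-1$, then the same $\sigma$ satisfies $d(c(t),\sigma(t))\le R\cosh t+\beta(R\cosh t)^2$ for $|t|\le B$.*

Apply this to the universal cover of $M$, with distances multiplied by $\kappa$ and with $h=\kappa$. We obtain the following.

**Corollary 2.** *Let $M$ be complete with $K\le-\kappa^2<0$. Suppose that $T>2$, that $d_1(w,\phi^Tw)\le\delta$, and that $\tanh(\kappa\delta/2)\le\tanh^2\kappa\,\tanh(\kappa T/2)$. Put*
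$$q=\frac{\cosh\kappa(T/2-1)}{\cosh\kappa(T/2+1)},\qquad N=\frac1{1-qe^{\kappa\delta}}.$$
*Then there are $T'>0$ and $u=\phi^{T'}u$ with*
$$|T-T'|\le\delta,\qquad d_1(\phi^sw,\phi^su)\le\max\{2,N\}\,\delta\quad(0\le s\le T).$$
*If also $K\ge-\kappa_2^2$, these distances are at most $E+\kappa_2E^2$, where $E=N\sinh(\kappa\delta)/\kappa$.*

For $\kappa=1$, $T>2$ and $\delta\le1/2$, we have $\tanh(1/4)<\tanh^31$ and $qe^\delta<e^{1/2}/\cosh2<1/2$. This gives the bounds $\delta$ and $2\delta$ in the abstract.

**Theorem 3 (sharpness).**

**(a)** *If $\mu\ge1$, then (1.1) can hold for a parabolic isometry of $\mathbb H^2$.*

**(b)** *If $\mu<1$, equality can hold in Theorem 1(a) for all $t$ at once. If also $T>2h$, every $\ell\in[\ell_0,T+\delta]$ occurs. In these examples $\gamma$ is a deck transformation of a closed hyperbolic surface.*

**(c)** *Fix $\kappa>0$ and $T>2$, and let $q$ be as in Corollary 2. Suppose $C_1,C_2,\delta_0>0$ have the following property on all closed surfaces with $K\equiv-\kappa^2$. Whenever $d_1(w,\phi^Tw)\le\delta\le\delta_0$, there is $u=\phi^{T'}u$ with $|T-T'|\le C_1\delta$ and $d_1(\phi^sw,\phi^su)\le C_2\delta$ on $[0,T]$.*

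*Then $C_1\ge1$ and $C_2\ge1/(1-q)$. If the property holds on all closed surfaces with $K\le-\kappa^2$, then also $C_2\ge2$.*

Since $q$ decreases to $e^{-2\kappa}$ as $T\to\infty$, the best constants in the theorem of [EK] are as follows. The last two rows give the infima of the admissible constants.

| | period | shadowing |
|---|---|---|
| [EK] | $2C$ | $5C+1$ |
| optimal, with $\delta_0,t_0$ depending on $\kappa_1,\kappa_2$ | $1$ | $(1-e^{-2\kappa_1})^{-1}$ |
| optimal, with $\delta_0,t_0$ depending on $\kappa_1$ only | $1$ | $\max\{2,(1-e^{-2\kappa_1})^{-1}\}$ |

Parts (a) and (b) of Theorem 1 are exact for each $\delta$. The factor $1/(1-\mu)$ in (c) is claimed to be optimal only as $\delta\to0$.

### Partner orbits

Let $\zeta$ be a closed curve made of two geodesic arcs of lengths $T_1,T_2>0$, with exterior angle $\varepsilon$ at both corners. Put $T=T_1+T_2$. There are two cases of interest.

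* **Partners** [SR]. A closed geodesic $c_w$ of length $T$ has $c_w(T_1)=c_w(0)$ and $\angle(w,-\dot c_w(T_1))=\varepsilon$. The curve $\zeta$ follows the first loop, and then the second loop backwards.
* **Pseudo-partners.** The curve $\zeta$ runs twice around a geodesic loop with exterior angle $\varepsilon$. The length estimates for the loop itself follow by halving.

**Theorem 4.** *Let $M$ be complete with $K\le-\kappa^2<0$, and suppose that $\varepsilon<\Theta:=\tanh(\kappa T_1/2)+\tanh(\kappa T_2/2)$.*

**(a)** *The curve $\zeta$ is freely homotopic to a closed geodesic at Hausdorff distance at most $\kappa^{-1}\operatorname{artanh}(\varepsilon/\Theta)$. Its length $T'$ satisfies*
$$\cosh\frac{\kappa T'}2\ge\cosh\frac{\kappa T}2-2\sin^2\frac\varepsilon2\,\cosh\frac{\kappa T_1}2\cosh\frac{\kappa T_2}2,\qquad 0\le T-T'\le\frac{\Theta\,\varepsilon^2}{\kappa(\Theta^2-\varepsilon^2)} .$$
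*The first inequality is an equality for partners and pseudo-partners on oriented surfaces of curvature $-\kappa^2$.*

**(b)** *If $K\ge-\kappa_2^2$, then*
$$T-T'\ge\frac{4\sin^2(\varepsilon/2)}{\kappa_2\big(\coth(\kappa_2T_1/2)+\coth(\kappa_2T_2/2)\big)}.$$

**(c)** *Let $M$ be closed. Let $H(v)$ be the Hessian of the Busemann function of $v$ at the foot point of $v$, and put $U(v)=H(v)+H(-v)$. At the $i$-th corner, let $v_i$ be the outgoing velocity and write the incoming velocity as $\cos\varepsilon\,v_i+\sin\varepsilon\,n_i$, with $n_i\perp v_i$ a unit vector. Then, uniformly as $\varepsilon\to0$ and $T_1,T_2\to\infty$,*
$$T-T'=\frac{\varepsilon^2}2\sum_{i=1}^2\langle U(v_i)^{-1}n_i,n_i\rangle+o(\varepsilon^2),$$
*where the inverse is taken on $v_i^\perp$.*

For long loops and small angles, $T-T'$ thus lies between $(1-o(1))\varepsilon^2/(2\kappa_2)$ and $(1+o(1))\varepsilon^2/(2\kappa)$. This improves the estimates in Theorems 2–4 of [EK].

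For partners the two terms in (c) are equal. On surfaces, (c) is then the formula that Müller [Mü, (9)] derived by linearization.

## 2. Preliminaries

From now on $X$ is a proper CAT(−1) space, and angles are Alexandrov angles. We use the following standard facts [BH, Part II], [Bo].

* The distance between two geodesics is a convex function of time. Angles satisfy the triangle inequality and are at most their comparison angles in $\mathbb H^2$.
* Along a geodesic, the right derivative of the distance to a point $z$ is $-\cos\theta$, where $\theta$ is the angle with the direction to $z$.
* An isometry $\gamma$ is *hyperbolic* if it translates a geodesic line, its unique axis, by some $\ell>0$. Then $d(x,\gamma^jx)/j\to\ell=\min_y d(y,\gamma y)$. Otherwise $d(x,\gamma^jx)/j\to0$, and $\gamma$ fixes a point or preserves a Busemann function.
* For a geodesic line $\sigma$, put $b_\pm(x)=\lim_{s\to\infty}(d(x,\sigma(\pm s))-s)$. If $z_j^\pm\to\sigma(\pm\infty)$, then
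$$d(x,z_j^\pm)-d(y,z_j^\pm)\to b_\pm(x)-b_\pm(y),\qquad d(x,z^+_j)+d(x,z^-_j)-d(z^+_j,z^-_j)\to b_+(x)+b_-(x). \tag{2.1}$$

**Convexity.** We use the inequality
$$F(t)\le\frac{\sinh(t_1-t)F(t_0)+\sinh(t-t_0)F(t_1)}{\sinh(t_1-t_0)}\qquad(t_0<t<t_1), \tag{2.2}$$
which is the weak form of $F''\ge F$; compare [AB2]. Along any geodesic, it holds for $\cosh d(\cdot,z)$ by the CAT(−1) inequality. Taking limits, it holds for $e^b$ when $b$ is a Busemann function.

It also holds for $\sinh d(\cdot,Y)$ when $Y$ is closed and convex. In the hyperboloid model of $\mathbb H^2$ this function is a supremum of linear functions, each of which gives equality in (2.2).

In $X$, consider the quadrilateral formed by the two endpoints of the geodesic and their nearest points in $Y$. By Reshetnyak's majorization theorem [Re], there is a solid convex quadrilateral in $\mathbb H^2$ with the same side lengths, and a 1-Lipschitz map from it to $X$ taking sides to sides. Apply the planar case to the distance from the side that is mapped into $Y$.

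**An angle inequality.** Let $x,y,z$ be distinct, and suppose $\theta'=\pi-\angle_y(x,z)<\pi$. Then
$$\tan\frac{\angle_x(y,z)}2\le e^{-d(x,y)}\tan\frac{\theta'}2. \tag{2.3}$$
By angle comparison it suffices to check this in $\mathbb H^2$. For a nondegenerate triangle with semiperimeter $s$, the half-angle formulas give
$$\tan\frac{\angle_x}2\tan\frac{\angle_y}2=\frac{\sinh(s-d(x,y))}{\sinh s}\le e^{-d(x,y)}.$$
In the degenerate case $\angle_x=0$.

## 3. A comparison theorem for broken geodesics

We compare a periodic broken geodesic in $X$ with a planar polygon inscribed in an equidistant curve. The idea is that of Cauchy's arm lemma and Schur's bow lemma; see [AB1] for such comparisons under an upper curvature bound. Here we also need to control the Busemann functions of the axis.

### The model polygon

Use the hyperboloid model, in which $\cosh d(x,y)=\langle x,y\rangle=x_0y_0-x_1y_1-x_2y_2$. Let $\bar\sigma(s)=(\cosh s,\sinh s,0)$. Fermi coordinates $(g,r)$ along $\bar\sigma$ are given by
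$$x=(\cosh r\cosh g,\ \cosh r\sinh g,\ \sinh r).$$
In these coordinates
$$\cosh d(x,\bar\sigma(s))=\cosh r\cosh(g-s), \tag{3.1}$$
and the Busemann functions of $\bar\sigma$ are $\bar b_\pm=\log\cosh r\mp g$. For $\eta\ge0$ we use the geodesic
$$c_\eta(t)=(\cosh\eta\cosh t,\ \sinh t,\ \sinh\eta\cosh t).$$

Fix $\rho\ge0$ and an $n$-periodic sequence $a_i>0$. Define $l_i>0$ and $\alpha_i\in[0,\pi/2)$ by
$$\sinh l_i=\frac{\sinh a_i}{\cosh\rho},\qquad \sin\alpha_i=\tanh\rho\tanh a_i .$$
Put $S=2\sum_{i=1}^na_i$ and $\bar\ell=2\sum_{i=1}^nl_i$.

Let $\bar p$ be the broken geodesic whose vertices lie on $\{r=\rho\}$, with $g$-coordinates increasing by $2l_i$ along the $i$-th side. This side is a translate of $c_{\eta_i}|_{[-a_i,a_i]}$, where $\sinh\eta_i\cosh a_i=\sinh\rho$. Hence $\bar p(t+S)=\bar\gamma\bar p(t)$, where $\bar\gamma$ is the translation by $\bar\ell$ along $\bar\sigma$.

Write $(\bar g(t),\bar r(t))$ for the coordinates of $\bar p(t)$. Then $\bar g$ is strictly increasing and $0\le\bar r\le\rho$. Put
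$$\omega(t)=\arcsin\tanh\bar r(t),\qquad \varphi(t\pm)=\arcsin\bar r'(t\pm).$$
Thus $\varphi$ is the signed angle from $\partial_g$ to the velocity of $\bar p$.

Along $c_\eta$ we have $r'=\tanh r\tanh t$. So $|\varphi|\le\omega$, and $\varphi$ runs from $-\alpha_i$ to $\alpha_i$ on the $i$-th side. The exterior angle between sides $i$ and $i+1$ is therefore $\alpha_i+\alpha_{i+1}$.

The vector $-\nabla\bar b_+$ makes the signed angle $-\omega$ with $\partial_g$. Hence the angle between the velocity of $\bar p$ and the direction to $\bar\sigma(+\infty)$ is
$$\bar\theta=\omega+\varphi\in[0,\pi).$$
It drops by $\alpha_i+\alpha_{i+1}$ at a vertex.

On each side, $(\bar b_+\circ\bar p)'=-\cos\bar\theta$, and $F=e^{\bar b_+\circ\bar p}$ satisfies $F''=F$. It follows that $\bar\theta'=\sin\bar\theta$. So on each side $\tan(\bar\theta/2)$ is a constant multiple of $e^t$.

### The comparison

**Proposition 5.** *Let $p:\mathbb R\to X$ be a broken geodesic with the same vertex times as $\bar p$, and suppose $p(t+S)=\gamma p(t)$ for an isometry $\gamma$. Suppose the exterior angle between sides $i$ and $i+1$ is at most $\alpha_i+\alpha_{i+1}$. Then $\gamma$ is hyperbolic and $\ell\ge\bar\ell$.*

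*Let $\sigma$ parametrize the axis, with $\gamma\sigma(s)=\sigma(s+\ell)$, and put $g=\frac12(b_--b_+)\circ p$. Then $g(t+S)=g(t)+\ell$, and*
$$\bar g(t)-\bar g(s)\le g(t)-g(s)\le t-s\qquad(s\le t), \tag{3.2}$$
$$0\le(b_++b_-)(p(t))\le2\log\cosh\bar r(t), \tag{3.3}$$
$$\cosh d(p(t),\sigma(s))\le\cosh\bar r(t)\,\cosh(g(t)-s)\qquad(s,t\in\mathbb R). \tag{3.4}$$
*In particular, $g$ is an increasing homeomorphism of $\mathbb R$ and $d(p(t),\sigma(g(t)))\le\rho$.*

*Proof.* **Step 1: angles.** Fix $t_*$ and put $z=p(t_*)$. For $t<t_*$ with $p(t)\ne z$, let $\theta(t+)$ be the angle at $p(t)$ between $z$ and the forward direction of $p$. Let $\theta(t-)$ be $\pi$ minus the angle between $z$ and the backward direction. We claim that for all $t<t_*$,
$$p(t)\ne z\quad\text{and}\quad\theta(t\pm)\le\bar\theta(t\pm). \tag{3.5}$$

By the triangle inequality for angles, $\theta(t-)-\theta(t+)$ is at most the exterior angle of $p$ at $t$. That angle is at most $\bar\theta(t-)-\bar\theta(t+)$. So the inequality at $t+$ implies the one at $t-$.

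We induct on the number of vertex times in $(t,t_*)$. If there are none, then $p(t)\ne z$ and $\theta(t+)=0$. Otherwise let $t'$ be the first one. By induction $\theta(t'-)\le\bar\theta(t'-)<\pi$, which forces $p(t)\ne z$. Now (2.3) gives
$$\tan\frac{\theta(t+)}2\le e^{t-t'}\tan\frac{\bar\theta(t'-)}2=\tan\frac{\bar\theta(t+)}2 .$$
This proves (3.5).

**Step 2: the axis and (3.2).** By (3.5), the right derivative of $d(p(t),z)$ is at most that of $\bar b_+(\bar p(t))$. Both functions are Lipschitz. So for $s\le t\le t_*$,
$$d(p(s),z)-d(p(t),z)\ge\bar b_+(\bar p(s))-\bar b_+(\bar p(t)).$$
Taking $s=0$ and $t=t_*=jS$ gives $d(p(0),\gamma^jp(0))\ge j\bar\ell$. Hence $\gamma$ is hyperbolic and $\ell\ge\bar\ell$.

The points $z_j^\pm=p(\pm jS)$ converge to $\sigma(\pm\infty)$. By (2.1), for $s\le t$,
$$b_+(p(s))-b_+(p(t))\ge\bar b_+(\bar p(s))-\bar b_+(\bar p(t)).$$
Reversing time gives
$$b_-(p(t))-b_-(p(s))\ge\bar b_-(\bar p(t))-\bar b_-(\bar p(s)).$$
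Adding these yields the lower bound in (3.2). The upper bound holds because $b_\pm$ are 1-Lipschitz. Finally, $b_\pm\circ\gamma=b_\pm\mp\ell$ gives $g(t+S)=g(t)+\ell$.

**Step 3: (3.3) and (3.4).** By continuity we may assume that $t$ is not a vertex time. Put $x=p(t)$ and $d_\pm=d(x,z_j^\pm)$.

By (3.5) and its time reverse, for large $j$,
$$\angle_x(z_j^+,z_j^-)\ge\pi-(\omega+\varphi)-(\omega-\varphi)=\pi-2\omega .$$
Angle comparison and the law of cosines give
$$\cosh d(z_j^+,z_j^-)\ge\cosh d_+\cosh d_-+\sinh d_+\sinh d_-\cos2\omega\ge2\cos^2\omega\,\sinh d_+\sinh d_- .$$
Let $j\to\infty$. By (2.1), $e^{b_+(x)+b_-(x)}\le\cos^{-2}\omega=\cosh^2\bar r(t)$. The lower bound in (3.3) is the triangle inequality.

Now apply (2.2) to $s\mapsto\cosh d(x,\sigma(s))$ on $[-j,j]$ and let $j\to\infty$. We get
$$\cosh d(x,\sigma(s))\le\tfrac12\big(e^{b_-(x)-s}+e^{b_+(x)+s}\big)=e^{(b_+(x)+b_-(x))/2}\cosh(g(t)-s).$$
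Together with (3.3), this is (3.4). ∎

We apply the proposition with $n=2$.

**Lemma 6.** *Let $a_1,a_2>0$ and $\alpha\in[0,\pi]$. Put*
$$\Psi=\cosh a_1\cosh a_2\cos\alpha+\sinh a_1\sinh a_2 .$$
*If $\Psi>1$, there is a unique $\rho\ge0$ with $\alpha_1+\alpha_2=\alpha$, and then $\cosh(\bar\ell/2)=\Psi$. The condition $\Psi>1$ holds whenever $\alpha<\tanh a_1+\tanh a_2$.*

*Proof.* As $\rho$ goes from $0$ to $\infty$, the sum $\alpha_1+\alpha_2$ increases strictly from $0$ to $\alpha_*=\sum_i\arcsin\tanh a_i$. We have $\sum_i\tanh a_i\le\alpha_*<\pi$ and
$$\cos\alpha_*=\frac{1-\sinh a_1\sinh a_2}{\cosh a_1\cosh a_2}.$$
Thus $\Psi>1$ if and only if $\alpha<\alpha_*$.

The definitions give
$$\cosh a_i\sin\alpha_i=\sinh\rho\sinh l_i,\qquad \cosh a_i\cos\alpha_i=\cosh l_i.$$
Therefore
$$\Psi=\cosh l_1\cosh l_2+(\cosh^2\rho-\sinh^2\rho)\sinh l_1\sinh l_2=\cosh(l_1+l_2).\qquad∎$$

## 4. Proof of Theorem 1

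### Part (a)

If $F$ satisfies (2.2) on $[-B,B]$, then
$$F(t)\le\frac{\cosh t}{\cosh B}\max\{F(-B),F(B)\}. \tag{4.1}$$

Suppose $\gamma$ is not hyperbolic. Then it preserves a function $f$ of the form $\cosh d(\cdot,z)$ or $e^b$. In either case $f>0$ and $\log f$ is 1-Lipschitz. By (1.1) and (4.1),
$$\max_\pm f(c(\pm B))\le e^\delta\max_\pm f(c(\pm A))\le\mu\max_\pm f(c(\pm B)).$$
This contradicts $\mu<1$.

Let $m=\max_\pm d(c(\pm B),\mathrm{Ax}\,\gamma)$. The distance to the axis is $\gamma$-invariant and 1-Lipschitz, so (1.1) and (4.1) give $\sinh(m-\delta)\le q\sinh m$. Equivalently,
$$\tanh m\le\frac{\sinh\delta}{\cosh\delta-q}.$$
The right side is less than $1$ because $\mu<1$. So this inequality is in turn equivalent to
$$\sinh m\le\frac{\sinh\delta}{\sqrt{1-2q\cosh\delta+q^2}}=R\cosh B. \tag{4.2}$$
One more application of (4.1) proves (a).

### Part (b)

Now $A>0$. Also $\delta<2h$, since $\tanh(\delta/2)<\tanh h$. Put
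$$P=c(-A),\qquad Q=c(A),\qquad L=d(Q,\gamma P).$$
By (1.1), $|L-2h|\le\delta$. So $L>0$, and there is a unique $\alpha\in[0,\pi]$ with
$$\cosh\delta=\cosh2h\cosh L-\sinh2h\sinh L\cos\alpha. \tag{4.3}$$

Let $p$ equal $c$ on $[-A,A]$ and then follow the segment from $Q$ to $\gamma P$. Extend it by $p(t+S)=\gamma p(t)$, where $S=2A+L$. In particular $\ell\le S\le T+\delta$.

By (1.1), (4.3) and angle comparison,
$$\angle_Q(c(B),\gamma P)\le\alpha,\qquad\angle_{\gamma P}(\gamma c(-B),Q)\le\alpha.$$
The triangle inequality for angles shows that all exterior angles of $p$ are at most $\alpha$.

We use Lemma 6 with $a_1=A$ and $a_2=L/2$. Put $y=\sinh(L/2)$ and $y_\pm=\sinh(h\pm\delta/2)$. Then $y\in[y_-,y_+]$ and $\cosh2h-\cosh\delta=2y_+y_-$. Equation (4.3) becomes
$$\cosh\frac L2\cos\alpha=\frac{y\cosh2h+y_+y_-/y}{\sinh2h}.$$
Since $B=A+2h$, it follows that
$$\Psi=\Psi(y)=\frac{\cosh B}{\sinh2h}\Big(y+\frac{q\,y_+y_-}{y}\Big).$$
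This function decreases up to $y_*=\sqrt{qy_+y_-}<y_+$ and increases afterwards. Using the identity
$$2\cosh A\cosh B\cosh2h=\cosh^2A+\cosh^2B+\sinh^22h,$$
we find
$$\Psi(y_*)^2=\frac{2\cosh A\cosh B\,(\cosh2h-\cosh\delta)}{\sinh^22h}=1+\frac{W^2}{\sinh^22h}>1.$$
So Lemma 6 and Proposition 5 apply, and $\cosh(\ell/2)\ge\Psi(y)$.

At $y=y_\pm$ we have $\alpha=0$, so $\Psi(y_\pm)=\cosh\frac{T\pm\delta}2$. Moreover, $y_*\le y_-$ if and only if
$$q\le\frac{y_-}{y_+}=\frac{1-\tanh(\delta/2)\coth h}{1+\tanh(\delta/2)\coth h},$$
that is, if and only if $\tanh(\delta/2)\le\tanh^2h\tanh(T/2)$. In both cases, therefore, the minimum of $\Psi$ on $[y_-,y_+]$ is $\cosh(\ell_0/2)$. This proves (b).

### Part (c)

Keep the polygon $p$. Place its model so that $\bar p=c_\eta$ on $[-A,A]$, where $\sinh\eta\cosh A=\sinh\rho$. Write $k=\cosh\eta$.

The exterior angles of $\bar p$ equal $\alpha$. By (4.3), **the pair $(c_\eta,\bar\gamma)$ satisfies (1.1) with equality.** Part (a), applied to this pair, gives
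$$\sinh\eta\le R. \tag{4.4}$$

Choose the origin of $\sigma$ so that $g(0)=0$, that is, $b_+(c(0))=b_-(c(0))$. The hypotheses and this normalization are unchanged when $t$ is replaced by $-t$ and $\gamma$ by $\gamma^{-1}$.

**The interior estimate.** For $0\le t\le A$, (3.2) gives $\bar g(t)\le g(t)\le t$. By (3.4), (3.1) and (4.4),
$$\cosh d(c(t),\sigma(t))\le\langle c_\eta(t),\bar\sigma(t)\rangle=1+(k-1)\cosh^2t\le1+\tfrac12R^2\cosh^2t.$$
Hence $d(c(t),\sigma(t))\le R\cosh t$. Negative $t$ follow by symmetry.

**Two estimates in the model.** Put
$$\Lambda=\max\Big\{1,\frac\mu{1-\mu}\Big\},\qquad\bar P=c_\eta(-A),\qquad\bar Q=c_\eta(A),\qquad\bar Z=\bar\gamma c_\eta(-B).$$
Then $d(\bar Q,\bar Z)=\delta$.

*Claim 1. The distance $\bar D=d(\bar Q,\bar\sigma(\bar\ell-B))$ is at most $\Lambda\delta$.*

From the formula for $c_\eta$,
$$\bar Z=\bar\sigma(\bar\ell-B)+\cosh B\,\big((k-1)\bar\sigma(\bar\ell)+(0,0,\sinh\eta)\big).$$
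Taking the product with $\bar Q$ gives
$$\cosh\delta=\cosh\bar D+\cosh B\,\big((k-1)\langle\bar Q,\bar\sigma(\bar\ell)\rangle-\sinh^2\eta\cosh A\big).$$
Since $\log\cosh$ is 1-Lipschitz,
$$\langle\bar Q,\bar\sigma(\bar\ell)\rangle\ge e^{-\delta}\langle\bar Z,\bar\sigma(\bar\ell)\rangle=e^{-\delta}k\cosh B.$$
Also $k(k-1)\ge\frac12\sinh^2\eta$. Therefore
$$\cosh\bar D\le\cosh\delta+\tfrac12e^{-\delta}\sinh^2\eta\,\cosh^2B\,(2\mu-1).$$
Now use (4.4), (1.2) and $\frac12e^{-\delta}\sinh^2\delta\le\cosh\delta-1$. They give
$$\cosh\bar D-1\le\Big(1+\frac{\max\{0,2\mu-1\}}{(1-\mu)^2}\Big)(\cosh\delta-1)=\Lambda^2(\cosh\delta-1)\le\cosh(\Lambda\delta)-1.$$
This proves Claim 1.

*Claim 2. If $L>2h$, then $\cosh\rho\,\cosh(L-2h)\le\cosh(\Lambda\delta)$.*

The convex set $V=\{|r|\le\rho\}$ contains $\bar Q$ and $\bar\gamma\bar P$. Let $Z'$ be the nearest point of $V$ to $\bar Z$, and put $\nu=d(\bar Z,Z')\le\delta$.

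Projection to $V$ is 1-Lipschitz, so $d(Z',\bar\gamma\bar P)\le2h$. Hence $d(\bar Q,Z')\ge L-2h$. The angle at $Z'$ between $\bar Z$ and $\bar Q$ is at least $\pi/2$ when $\nu>0$. In all cases,
$$\cosh\nu\,\cosh(L-2h)\le\cosh\delta.$$

The $r$-coordinate of $\bar Z$ is $\rho+\nu$, so $\sinh\rho=q\sinh(\rho+\nu)$. Solving for $\rho$,
$$2\rho=\log\frac{1-qe^{-\nu}}{1-qe^{\nu}}=\int_{-\nu}^{\nu}\frac{qe^t}{1-qe^t}\,dt\le2\Lambda\nu.$$
The function $\cosh(\Lambda t)/\cosh t$ is nondecreasing for $t\ge0$. Thus
$$\cosh\rho\,\cosh(L-2h)\le\frac{\cosh(\Lambda\nu)}{\cosh\nu}\cosh\delta\le\cosh(\Lambda\delta).$$
This proves Claim 2.

**The estimate at the endpoints.** Return to $X$. Put
$$D=d(Q,\sigma(\ell-B)),\qquad x=g(A)-\ell+B=B-(g(S)-g(A)).$$
By (3.4), $\cosh D\le\cosh\rho\cosh x$. By (3.2),
$$2h-L\le x\le\bar g(A)-\bar\ell+B.$$

If $x\ge0$, then (3.1) gives $D\le\bar D$, and Claim 1 applies. If $x<0$, then $|x|\le L-2h$, and Claim 2 applies. In both cases $D\le\Lambda\delta$. Therefore
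$$d(c(-B),\sigma(-B))=d(\gamma c(-B),\sigma(\ell-B))\le\delta+D\le(1+\Lambda)\delta.$$
The same bound holds at $t=B$ by symmetry, and on $[-B,B]$ by convexity. Since $1+\Lambda=\max\{2,1/(1-\mu)\}$, this proves (c).

### Part (d)

Here $b_\pm$ are $C^2$, with Hessians between $0$ and $\beta$ [HI]. By symmetry assume $0\le t\le B$, and put $F=e^{b_-\circ c}$.

By (3.3) and $g(0)=0$, we have $1\le F(0)\le k$. By (3.2), $g'(0)\ge\bar g'(0)=1/k$. Since $(b_+\circ c)'\ge-1$, this gives $F'(0)/F(0)\ge2/k-1$. Differentiating (2.2) at its left endpoint yields
$$F(t)\ge F(0)\cosh t+F'(0)\sinh t\ge e^t/k.$$
Also $F(t)\le F(0)e^t\le ke^t$. Hence
$$|b_-(c(t))-t|\le\log k\le R^2/2.$$

Let $\sigma(s)$ be the nearest point of the axis to $c(t)$. By (a), its distance $r$ from $c(t)$ is at most $R\cosh t$. We have $b_-(\sigma(s))=s$, and $\nabla b_-$ is tangent to the axis there. Taylor's formula along the perpendicular gives $|b_-(c(t))-s|\le\beta r^2/2$. Since $\beta\ge1$,
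$$d(c(t),\sigma(t))\le r+|s-t|\le R\cosh t+\beta(R\cosh t)^2.\qquad∎$$

## 5. Proof of Theorem 3

**(a)** In the upper half-plane take $c(t)=\tanh t+i/\cosh t$ and $\gamma z=z+\tanh A+\tanh B$. Each pair of points in (1.1) lies on a vertical line, at distance $\log(1/q)\le\delta$.

**(b)** Take $c=c_\eta$ with $\sinh\eta=R$, and let $(g(t),r(t))$ be its Fermi coordinates. The function $r$ is even, and $g$ is odd and increasing. The equality case of (4.2) gives $r(B)-r(A)=\delta$.

Let $\gamma$ be the translation by $g(A)+g(B)>0$ along $\bar\sigma$. Each pair of points in (1.1) then has a common $g$-coordinate, so both distances equal $\delta$. Moreover $\sinh r(t)=R\cosh t$ for all $t$.

Now let $T>2h$. For each $L\in[2h-\delta,2h+\delta]$, the model pair $(c_\eta,\bar\gamma)$ of Section 4 satisfies (1.1) and has $\cosh(\bar\ell/2)=\Psi(y)$. By continuity, $\bar\ell$ takes every value in $[\ell_0,T+\delta]$.

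Every translation of $\mathbb H^2$ is a deck transformation of some closed surface of genus two: prescribe one Fenchel–Nielsen length and fix the other coordinates. If that length stays in a compact subset of $(0,\infty)$, the injectivity radius stays bounded below.

**(c)** All our examples satisfy (1.1), so $d_1(w,\phi^Tw)\le\delta$. Their injectivity radii are bounded below independently of $\delta$.

We first show that, for small $\delta$, the shadowing orbit must come from the axis of $\gamma$. Lift $c_u$ to a geodesic $\tilde c_u$ that is $C_2\delta$-close to $\tilde c_w$ on $[-1,T+1]$. Let $\gamma'$ be the deck transformation translating $\tilde c_u$ by $T'$. The triangle inequality gives
$$d(\gamma'\tilde c_u(0),\gamma\tilde c_u(0))\le(C_1+2C_2+1)\delta.$$
For small $\delta$ this forces $\gamma'=\gamma$. So $\tilde c_u$ is the axis and $T'=\ell$.

Rescale the examples of (b) to curvature $-\kappa^2$. The one with $\ell=T-\delta$ gives $C_1\ge1$.

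In the example with equality in Theorem 1(a), we have $|\ell-T|\le\delta$ for small $\delta$ by Theorem 1(b). The endpoints of the segment are at distance $(1+o(1))\delta/(1-q)$ from the axis. Hence $C_2\ge1/(1-q)$.

For the last assertion take $h=1$ and $0<\tau<\delta<2$. By residual finiteness, there are closed oriented hyperbolic surfaces with arbitrarily long systole. Rescale them so that the systole is $\ell=T-\tau$. They then have injectivity radius $\ell/2$ and curvature $-\lambda^2$, with $\lambda$ arbitrarily large.

Let $\gamma$ represent a systole, with axis $\sigma$. Let $c$ be the geodesic whose Fermi coordinates satisfy
$$\sinh\lambda r(t)=\sinh(\lambda\tau)\frac{\cosh\lambda t}{\cosh\lambda B},\qquad\sinh\lambda g(t)=\frac{\sinh\lambda t}{\cosh\lambda r(t)}.$$
Then $r(\pm B)=\tau$. As $\lambda\to\infty$, we have $r(A)\to0$, $g(A)\to A$ and $g(B)\to B-\tau$. Both distances in (1.1) are at most
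$$\tau+|\ell-g(A)-g(B)|+r(A),$$
which tends to $\tau<\delta$. So (1.1) holds for large $\lambda$.

On the other hand, (3.1), rescaled, gives
$$d(c(t),\sigma(s))\ge r(t)+|g(t)-s|-\lambda^{-1}\log4.$$
For every shift $s_0$, therefore,
$$\max_\pm d(c(\pm B),\sigma(s_0\pm B))\ge\tau+(B-g(B))-\lambda^{-1}\log4.$$
The right side tends to $2\tau$. Thus $C_2\delta\ge2\tau$, and letting $\tau\to\delta$ gives $C_2\ge2$. ∎

**Remark 7 (why $d_1$ is defined using lifts).** If $d_1$ is measured in $M$, no closing lemma with errors $C\delta$ has $C,\delta_0,t_0$ depending only on the curvature bounds.

Take a closed oriented hyperbolic surface with a simple closed geodesic of very small length $\delta$. Its collar has metric $dr^2+\cosh^2r\,dg^2$. By transitivity of the flow, there are $w$ and arbitrarily large $T$ with $w$ and $\phi^Tw$ as close as we like to $\partial_g$ and $-\partial_g$ on the core. Then $d_M(c_w(t),c_w(T+t))\le\delta$ for $|t|\le1$.

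The Clairaut integral $I=\dot g\cosh^2r$ is constant while a geodesic stays in the collar. So $c_w$ must leave the collar. Fix $r_0$ large in terms of $C$. Near $|r|=r_0$ the injectivity radius exceeds $C\delta$, so a $C\delta$-shadowing orbit has nearly the same velocity as $c_w$ there.

Looking at the first and last passages through $|r|=r_0$, we get $I(u)=1+o(1)$ and $I(\phi^{T'}u)=-1+o(1)$ as $\delta\to0$. Hence $\phi^{T'}u\ne u$.

## 6. Proof of Theorem 4

Rescale so that $\kappa=1$. Lift $\zeta$ to a broken geodesic $p$ with $p(t+T)=\gamma p(t)$.

**(a)** Lemma 6 applies with $a_i=T_i/2$ and $\alpha=\varepsilon$. Proposition 5 then gives a closed geodesic within Hausdorff distance $\rho$ of $\zeta$. Its length $T'=\ell\le T$ satisfies $\cosh(T'/2)\ge\Psi$, which is the first inequality. Next,
$$\Theta\tanh\rho=\sin\alpha_1+\sin\alpha_2\le\varepsilon,$$
which gives the distance bound.

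Since $\log\cosh\rho=\int_{l_i}^{a_i}\coth t\,dt\ge(a_i-l_i)\coth a_i$, we get
$$T-T'\le2\sum_i(a_i-l_i)\le2\Theta\log\cosh\rho\le\Theta\sinh^2\rho\le\frac{\Theta\varepsilon^2}{\Theta^2-\varepsilon^2}.$$

On an oriented surface, the two corners turn in the same direction. For pseudo-partners this is clear. For partners, with $v=\dot c_w(T_1)$, the turns go from $v$ to $-w$ and from $-v$ to $w$, and these have the same oriented angle. In curvature $-1$ the lift $p$ is therefore congruent to $\bar p$, and $T'=\bar\ell$.

**(b)** Put $x_i=\kappa_2T_i/2$. By Toponogov's hinge theorem in the universal cover, the midpoints of consecutive sides of $p$ are at distance at most $D$, where
$$\cosh\kappa_2D=\cosh(x_1+x_2)-2\sin^2(\varepsilon/2)\sinh x_1\sinh x_2.$$
Hence $T'\le2D$. By convexity of $\cosh$,
$$2\sin^2(\varepsilon/2)\sinh x_1\sinh x_2\le\kappa_2(T/2-D)\sinh(x_1+x_2).$$
Together these give (b).

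**(c)** Let $z_1,z_2,\gamma z_1$ be consecutive vertices of $p$, with $z_i=p(t_i)$. For $\xi_i\in T_{z_i}\tilde M$ put
$$\mathcal L(\xi_1,\xi_2)=d(\exp\xi_1,\exp\xi_2)+d(\exp\xi_2,\gamma\exp\xi_1).$$
Then $\mathcal L\ge T'$, with equality when $\exp\xi_i=\sigma(g(t_i))$. For small $\varepsilon$ and large $T_i$ we have $\rho\le\varepsilon$. So $T'$ is the minimum of $\mathcal L$ on $\{|\xi_1|,|\xi_2|\le\varepsilon\}$.

We use the standard facts that $H$ is continuous on $SM$, that $H(v)v=0$, and that $H(v)\ge1$ on $v^\perp$. Also, the stable normal Jacobi field $J^s$ along $c_v$ has nonincreasing norm and satisfies $(J^s)'(0)=-H(v)J^s(0)$; see [HI].

Consider a geodesic segment of length $l$, with inward unit vectors $v,v'$ at its ends. Move the ends along geodesics with velocities $\xi,\xi'$. The first derivative of the distance is $-\langle v,\xi\rangle-\langle v',\xi'\rangle$. The second derivative is $\langle J',J\rangle|_0^l$, where $J$ is the normal Jacobi field whose end values are the normal parts of $\xi,\xi'$.

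Subtract from $J$ the stable field with the same value at $0$. The difference vanishes at $0$ and has norm at most $|\xi|+|\xi'|$ at $l$. Rauch's theorem gives
$$|J'(0)+H(v)\xi|\le\frac{|\xi|+|\xi'|}{\sinh l},$$
and the analogous bound holds at the other end. So the second derivative of the distance is
$$\langle H(v)\xi,\xi\rangle+\langle H(v')\xi',\xi'\rangle+O\big((|\xi|+|\xi'|)^2/\sinh l\big).$$

Apply this along $s\mapsto\exp(s\xi_i)$, for $0\le s\le1$. The covariant derivative of $v$ is $J'(0)=O(\varepsilon)$, and likewise for $v'$. By uniform continuity of $H$, the second derivative therefore changes by only $o(\varepsilon^2)$ along this path.

At $z_i$ the two inward vectors are $v_i$ and $-\cos\varepsilon\,v_i-\sin\varepsilon\,n_i$. Their sum is $-\varepsilon n_i+O(\varepsilon^2)$. Taylor's formula now gives, uniformly for $|\xi_i|\le\varepsilon$,
$$\mathcal L(\xi_1,\xi_2)=T+\sum_{i=1}^2\Big(\varepsilon\langle n_i,\xi_i\rangle+\tfrac12\langle U(v_i)\xi_i,\xi_i\rangle\Big)+o(\varepsilon^2).$$
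The $i$-th term is minimized at $\xi_i=-\varepsilon U(v_i)^{-1}n_i$, which has norm at most $\varepsilon/2$. Its minimum is $-\frac12\varepsilon^2\langle U(v_i)^{-1}n_i,n_i\rangle$. This proves (c). ∎
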